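\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cc}{\mathbf c}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\su}{\subseteq}

\begin{document}

\title{Finite Order Invariants of Immersions into 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite order invariants of immersions of a closed oriented
surface into an oriented 3-manifold $M$, for every $M$, every regular homotopy
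class and every Abelian group of values. They are the polynomial functions on an
explicitly presented Abelian group which are invariant under an affine action of
a subgroup of $\pi_1(M)\times\Z$.

In $\R^3$, by a theorem of Nowik, the local relations are the only constraint on
an order one invariant. For null-homotopic immersions we show that this holds in
$M$ if and only if the universal cover of $M$ is non-compact. For essential
immersions it can fail even when $M$ is hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Finite order invariants of immersions of a closed oriented surface into $\R^3$
were introduced by Nowik in [N2], following the study of local invariants in [G],
[N1]. The main theorem of [N2] says that every function on the codimension 1
strata which satisfies the local relations comes from an order one invariant; in
symbols, $u:V_1/V_0\to\Delta_1$ is surjective. For $\R^3$, Nowik went on to
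classify the invariants of all orders [N3], to give a formula for the torsion
free part of the universal order one invariant [N4], and to treat non-orientable
surfaces [N5]. For other 3-manifolds the strongest result known to us is [N6],
which classifies the invariants of \emph{order one} of \emph{null-homotopic}
immersions into \emph{aspherical} manifolds.

Here all three restrictions are removed (Theorem \ref{main}). The invariants of
order at most $n$ are the $\Gamma$-invariant polynomial functions of degree at
most $n$ on a group $U/R$. The group $U$ is presented by the local relations,
$R$ is generated by explicit elements of order at most 2, and $\Gamma$ is a
subgroup of $\pi_1(M)\times\Z$, often trivial, which acts affinely. The
translation parts of this action are given by a closed formula modulo 2-primary
torsion. This suffices whenever the group of values has no 2-torsion. For other
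groups of values, outside the cases settled in Section \ref{one}, they are found
by adding symbols along one loop for each generator of $\Gamma$.

Our symbols and relations are adapted from [N2], [N6], and the rings of Section
\ref{loops} come from [N1]. The main theorem of [N2] is used in the proof. For
curves on surfaces, the analogous problem for Arnold's order one invariants was
studied by Tchernov [T].

The paper is organized as follows. In Section \ref{self} we attach labels and
degrees to self intersections. In Section \ref{finite} we show that these
determine the strata in the universal cover of the space of immersions. Section
\ref{local} gives the local relations. In Section \ref{poly} we show that all
finite order invariants are polynomials. In Section \ref{loops} we compute the
effect of closed regular homotopies and obtain the main theorem. Section
\ref{formula} gives the closed formula. In Section \ref{one} we return to the
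surjectivity of $u$.

\section{Self intersection}\label{self}

Let $F$ be a closed connected oriented surface, $M$ a connected oriented
3-manifold without boundary (not necessarily compact), and $\A$ a regular
homotopy class of immersions $F\to M$. The orientations give each sheet a
\emph{preferred side}.

We use the Smale--Hirsch Theorem ([S], [H]) in the following form. Trivialize
$TM$. For a compact oriented surface $\Sigma$ and an open set $N\su M$, the space
of immersions $\Sigma\to N$ which are prescribed along $\pa\Sigma$ is weakly
equivalent, naturally in $N$, to
$$Map(\Sigma,N)\times Map(\Sigma,SO_3),$$
the maps being prescribed on $\pa\Sigma$. Also, restriction of immersions to a
union of discs is a Serre fibration.

As in [N2], a self intersection of local codimension 1 is called a \emph{CE}.
There are four types ([HK]). In suitable coordinates the sheets are $\{w_k=0\}$,
where
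\begin{align*}
E:&\ \ w_1+w_2=x^2+y^2+\lambda, & H:&\ \ w_1+w_2=x^2-y^2+\lambda,\\
T:&\ \ w_1+w_2+w_3=x^2+\lambda, & Q:&\ \ w_1+w_2+w_3+w_4=\lambda,
\end{align*}
and the CE occurs at $\lambda=0$. A \emph{co-orientation} is a direction in which
to pass the CE. Types $E$ and $T$ are always co-oriented so that a small 3-cell is
born. For $H$ and $Q$ both co-orientations are allowed.

Fix a stable immersion $i_0\in\A$. Let $\pi=\pi_1(M)$, let $K\su\pi$ be the image
of $\pi_1(F)$, and let $\wt M$ be the universal cover of $M$. Pulling $\wt M$ back
by $i_0$ gives a cover $\wt F$ of $F$ and a proper $\pi$-equivariant immersion
$\wt i_0:\wt F\to\wt M$. Let $S\cong\pi/K$ be the set of components of $\wt F$,
whose elements we call \emph{labels}, and let $L=\Z[S]$.

Since $\wt M$ is simply connected, there is a locally constant function
$d:\wt M-\wt i_0(\wt F)\to L$ which drops by $s$ whenever we cross a sheet
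labeled $s$ into its preferred side. It is unique up to a constant, and we fix
one. For $g\in\pi$ let $g_*$ be the linear automorphism of $L$ induced by the
action of $g$ on $S$. Then $d(gp)-g_*d(p)$ is independent of $p$. So there is an
affine action of $\pi$ on $L$, with linear part $g_*$, which makes $d$
equivariant. This is the action on $L$ that we use.

\begin{dfn}
Let $j:\Sigma\to M$ be an immersion of a closed oriented surface, possibly
disconnected, and let $\wt j:\wt\Sigma\to\wt M$ be its pullback. A \emph{marking}
of $j$ is a pair of locally constant equivariant functions, the \emph{label}
$\wt\Sigma\to S$ and the \emph{degree} $d:\wt M-\wt j(\wt\Sigma)\to L$, related by
the above rule. The degree at a point of $\wt j(\wt\Sigma)$ is found by first
pushing each sheet through that point slightly into its preferred side.
\end{dfn}

A marking is carried uniquely along any regular homotopy. Thus every element $i$
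of the universal cover $\wt\A$ of $\A$, based at $i_0$, is marked, and gives an
equivariant immersion $\wt i:\wt F\to\wt M$.

The \emph{signed label} of a side of a sheet labeled $s$ is $s$ for the
non-preferred side and $\bar s$ for the preferred side. The letters $a,b,c,e$
denote signed labels, and $\bar{\bar s}=s$. A co-oriented CE of degree $d$ in
$\wt M$ receives one of the \emph{symbols}
$$E_d(a,b),\qquad H_d(a,b),\qquad T_d(a,b,c),\qquad Q_d(a,b,c,e).$$
For $E,T,Q$ the entries record the sides of the sheets on which the newborn 3-cell
lies. For $H$ they record the sides on which the gap between the sheets lies, at
$x=y=0$, just \emph{before} the tangency. For $E,H,T$ the entries are unordered.
For $Q$ they are ordered up to even permutations, so that the outward normals of
the first three faces of the newborn simplex form a positive basis. Let $\C$ be
the set of $\pi$-orbits of symbols. A co-oriented CE in $M$ has a well defined
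symbol in $\C$.

Two co-oriented CEs with the same symbol are related by an orientation preserving
diffeomorphism of neighborhoods which respects all of this data. Indeed, each
permutation of the $w_k$ is a symmetry of the co-oriented model. For $E,H,T$ its
effect on orientation can be corrected by $x\mapsto-x$, and for $Q$ the even
permutations preserve orientation.

\section{Finite Order Invariants}\label{finite}

Let $\G$ be an Abelian group. An \emph{invariant} on $\A$ or on $\wt\A$ is a
locally constant $\G$-valued function $f$ on the stable immersions. Suppose $i$
has exactly $k$ CEs, ordered and co-oriented, and is stable elsewhere. For
$J\su\{1,\dots,k\}$ let $i_J$ be obtained by resolving the CEs in $J$ positively
and the others negatively, and put
$$f(i)=\sum_J(-1)^{k-|J|}f(i_J).$$
We say $f$ has \emph{order at most $n$} if this vanishes whenever $k=n+1$. The
group of such invariants on $\A$ is denoted $V_n$. These are the same as the
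invariants of order at most $n$ on $\wt\A$ which are fixed by the deck group
$\Pi=\pi_1(\A,i_0)$.

For $\cc=(c_1,\dots,c_k)\in\C^k$ let $I_\cc$ be the set of $i\in\wt\A$ as above
whose CEs have symbols $c_1,\dots,c_k$. Following [N2], an \emph{AB equivalence}
is a concatenation of regular homotopies of two kinds. Type A is induced by
isotopies of $M$ and $F$. Type B fixes the sheets inside small balls around the
CEs, and moves the rest of $F$ outside these balls.

\begin{lemma}\label{avoid}
Let $P\su M$ be finite, let $D\su F$ be a disjoint union of discs, and put
$F^\circ=F-\operatorname{int}D$. Let $h_t$ be a path in $\wt\A$ which fixes $D$.
Suppose that $h_0(F^\circ)$ and $h_1(F^\circ)$ miss $P$, and that $h_0$ and $h_1$
have equal degrees at all points over $P$. Then the path may be deformed, keeping
its ends and $D$ fixed, so that $h_t(F^\circ)$ misses $P$ for all $t$.
\end{lemma}

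\begin{proof}
By Smale--Hirsch it is enough to deform the map $h:[0,1]\times F^\circ\to M$ into
$M-P$ relative to the boundary. The pair $(M,M-P)$ is 2-connected, and the
Hurewicz Theorem in $\wt M$ gives $\pi_3(M,M-P)=\bigoplus_P\Z[\pi]$. So there is
one obstruction. It lies in the top relative cohomology of $[0,1]\times F^\circ$
with these local coefficients, which by duality is
$H_0(F^\circ;\bigoplus_P\Z[\pi])=\bigoplus_P\Z[S]$. Its $(p,s)$ component is the
algebraic number of times that the sheets labeled $s$ pass a chosen lift of $p$.
Up to sign this is the coefficient of $s$ in the change of degree at that point,
which is 0.
\end{proof}

\begin{prop}\label{AB}
Any $i,j\in I_\cc$ are joined in $\wt\A$ by an AB equivalence which respects the
order and the co-orientations of the CEs.
\end{prop}

\begin{proof}
Lift the CEs of $i$ and $j$ to $\wt M$ so that corresponding lifts have equal
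symbols. By an isotopy of $M$, dragging each CE along the projection of a path in
$\wt M$, we bring the lifted configurations of $i$ onto those of $j$.
Corresponding sheets have the same label, so they come from discs in the same
component of $\wt F$. After an isotopy of $F$ these discs coincide, and
$\wt i=\wt j$ on them. Let $D$ be the union of their images in $F$.

Take a path from $i$ to $j$ in $\wt\A$. The center of each disc of $D$ traces a
loop which lifts to a loop in $\wt M$, so the track of a frame at the center lies
in $\pi_1(SO_3)=\Z/2$. We make it trivial by first giving that disc a full turn,
through an isotopy of $F$, if needed. The restriction of the path to $D$ is now a
null-homotopic loop of immersions, so we may assume the path fixes $D$. By Lemma
\ref{avoid} it may be deformed into one of type B.
\end{proof}

\begin{lemma}\label{real}
Any finite list of CEs and of local codimension 2 configurations, with any labels,
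preferred sides and degrees, occurs in some $i\in\wt\A$ which is stable
elsewhere.
\end{lemma}

\begin{proof}
Choose distinct points of $M$ and a lift of each. Since $\wt M$ is connected, a
finger can be pulled from any component of $\wt F$ to any of these lifts,
avoiding all other points over the chosen ones. Form the configurations from the
tips of such fingers. Pushing a further finger labeled $s$ across a lift changes
the degree there by $s$ or $-s$, according to the side from which the finger
starts. So all degrees can be attained.
\end{proof}

\section{Local analysis}\label{local}

For a symbol $Y_d$ put $\nabla_sY_d=Y_d-Y_{d-s}$ and $\nabla_{\bar s}=-\nabla_s$.
Thus $\nabla_cY_d$ is the CE placed on side $c$ of an additional sheet, minus the
same CE placed on side $\bar c$. Reversing a co-orientation gives the relations
\begin{equation}\label{rev}
H_d(a,b)=-H_d(\bar a,\bar b),\qquad Q_d(a,b,c,e)=-Q_d(\bar b,\bar a,\bar c,\bar e).
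\end{equation}
There are six types of local strata of codimension 2 ([HK], [N2]). We read the
symbols along a small loop around each of them; compare [N6].

$EH$ and $TT$: Here $w_1+w_2=y^2+x^3+\lambda_1x+\lambda_2$, respectively
$w_1+w_2+w_3=x^3+\lambda_1x+\lambda_2$. For $\lambda_1<0$ and decreasing
$\lambda_2$, a cell on which all $w_k$ are negative is born. Then a gap,
respectively a cell, on which all $w_k$ are positive closes. So
\begin{equation}\label{eh}
E_d(a,b)=H_d(a,b),\qquad T_d(a,b,c)=T_d(\bar a,\bar b,\bar c).
\end{equation}

$ET$ and $HT$: A tangency occurs near a third sheet. In the elliptic case, a cell
born on side $\bar c$ is carried to side $c$ by the birth of a cell $(a,b,c)$ and
the death of a cell $(a,b,\bar c)$. In the hyperbolic case, a tangency on side $c$
followed by the death of a cell $(a,b,c)$ has the same effect as the corresponding
two moves on side $\bar c$. So
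\begin{equation}\label{et}
T_d(a,b,c)-T_d(a,b,\bar c)=\nabla_cE_d(a,b)=\nabla_cH_d(a,b).
\end{equation}

$TQ$: A cell $(a,b,c)$ is carried across a fourth sheet. One simplex is born and
its mirror image dies, which accounts for the transposition in
\begin{equation}\label{tq}
Q_d(a,b,c,e)-Q_d(b,a,c,\bar e)=\nabla_eT_d(a,b,c).
\end{equation}

$QQ$: Five points of $\R P^2$ in general position lie on a smooth conic. So a
quintuple point can be deformed into the one with normals
$v_k=(\cos\frac{2\pi k}5,-\sin\frac{2\pi k}5,1)$, $k\in\Z/5$. Let $a_k$ be the
signed label of the side opposite to $v_k$. The linear dependence among
$v_{k+1},\dots,v_{k+4}$ has alternating signs, and
$\det(v_{k+1},-v_{k+2},v_{k+3})>0$. The loop passes the quadruple point of these
four sheets twice, in opposite directions and on opposite sides of sheet $k$. By
the rotational symmetry of order 5, the five pairs enter with the same sign:
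\begin{equation}\label{qq}
\sum_{k\in\Z/5}\nabla_{a_k}Q_d(a_{k+1},\bar a_{k+2},a_{k+3},\bar a_{k+4})=0.
\end{equation}

\begin{dfn}
$\wt U$ is the Abelian group generated by all symbols, subject to
\eqref{rev}--\eqref{qq}. Its group of $\pi$-coinvariants, which is generated by
$\C$, is denoted $U$. The \emph{value} $\omega(\gamma)\in U$ of a generic regular
homotopy $\gamma$ of marked immersions is the sum of the symbols of its CEs, each
signed according to the direction in which it is passed.
\end{dfn}

The value depends only on the homotopy class of $\gamma$ relative to its ends.
Indeed, the codimension 2 strata met by a generic homotopy are those listed above,
and pairs of distant CEs.

\begin{lemma}\label{qsym}
$Q_d(a,\bar a,b,\bar b)\in\wt U$ has order at most 2 and is independent of $d$.
\end{lemma}

\begin{proof}
By \eqref{tq}, both $Q_d(a,\bar a,b,\bar b)-Q_d(\bar a,a,b,b)$ and
$Q_d(\bar a,a,b,\bar b)-Q_d(a,\bar a,b,b)$ equal $\nabla_{\bar b}T_d(a,\bar a,b)$.
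The two subtracted symbols coincide. So
$Q_d(a,\bar a,b,\bar b)=Q_d(\bar a,a,b,\bar b)$, and by \eqref{rev} these are also
negatives of each other. Now apply \eqref{qq} to $(a_1,\dots,a_5)=(a,a,b,b,c)$. By
\eqref{rev} the terms $k=1,2$ cancel, as do the terms $k=3,4$. What remains is
$\nabla_cQ_d(a,\bar a,b,\bar b)=0$.
\end{proof}

When $S$ is a point and $\pi$ is trivial, $U$ is the universal group of [N2]. It
maps to our $U$ by giving all sheets one label $s$, and replacing the degree
$m\in\Z$ by $d+ms$. So the main theorem of [N2] gives:

\begin{prop}[Nowik]\label{now}
Take a generic loop of immersions of a closed connected oriented surface in
$\R^3$. For any $s\in S$ and $d\in L$, the signed sum of its symbols, relabeled in
this way, is 0 in $U$.
\end{prop}

Call a loop of immersions of a connected surface $\Sigma$ \emph{local} if it is
trivial in $Map(\Sigma,M)$ and the track of a frame is null-homotopic. Since
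$\pi_2(SO_3)=0$, such a loop comes from $\pi_3(SO_3)$. It can thus be realized by
moving one small disc, inside a ball which meets no other sheet. Completing the
disc to a sphere in $\R^3$, we see from Proposition \ref{now} that \emph{local
loops have value 0}.

\section{Polynomial invariants}\label{poly}

For stable $i\in\wt\A$ let $\Phi(i)\in U$ be the value of a path from $i_0$ to
$i$. For $i\in I_\cc$ put $\Phi(i)=\Phi(i_\emptyset)$, so that
$\Phi(i_J)=\Phi(i)+\sum_{j\in J}c_j$.

For $\phi:U\to\G$ let $\delta_x\phi(y)=\phi(y+x)-\phi(y)$. We call $\phi$ a
\emph{polynomial of degree at most $n$} if $\delta_{x_0}\cdots\delta_{x_n}\phi=0$
for all $x_0,\dots,x_n\in U$. It is enough to check this for $x_j\in\C$. For
$n=-1$ it means $\phi=0$.

\begin{lemma}\label{dense}
Let $\phi$ be a polynomial. Suppose that for all $m\geq0$ and all
$b_1,\dots,b_m\in\C$ there is a $y$ such that $\phi(y+\sum_{j\in J}b_j)=0$ for
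every $J\su\{1,\dots,m\}$. Then $\phi=0$.
\end{lemma}

\begin{proof}
If $\phi$ has degree at most $m$, then $\delta_{b_1}\cdots\delta_{b_m}\phi$ is
constant, and it vanishes at $y$. So the degree is at most $m-1$, and we continue
downward.
\end{proof}

\begin{prop}\label{cover}
The map $\phi\mapsto\phi\circ\Phi$ is an isomorphism from the polynomials
$U\to\G$ of degree at most $n$ onto the invariants of order at most $n$ on
$\wt\A$.
\end{prop}

\begin{proof}
Clearly $\phi\circ\Phi$ has order at most $n$, and the map is injective by Lemmas
\ref{real} and \ref{dense}. Let $f$ have order at most $n$. We show by descending
induction on $k$ that for each $\cc\in\C^k$ there is a polynomial $\phi_\cc$ of
degree at most $n-k$ with $f(i)=\phi_\cc(\Phi(i))$ for all $i\in I_\cc$. For
$k=n+1$ take $\phi_\cc=0$. The case $k=0$ is the proposition.

Fix $\cc\in\C^k$ and assume the claim for $k+1$. In the Cayley graph of $U$ with
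respect to $\C$, give the edge $c$ from $y$ to $y+c$ the weight
$\phi_{(\cc,c)}(y)$. For a word $w$ in $\C^{\pm1}$ let $\psi_w(y)$ be the signed
sum of the weights along the path which spells $w$ starting at $y$. This is a
polynomial in $y$. If $i\in I_\cc$ is moved so that its $k$ CEs persist, while
further CEs spelling $w$ are passed, then $f$ changes by $\psi_w(\Phi(i))$.

As a group, $U$ is presented by the commutators, the words expressing
\eqref{rev}, and the words read around the six local strata. Each such relator
$w$ is spelled by a small loop: around a pair of CEs, across one CE and back, or
around a local stratum. Given $b_1,\dots,b_m\in\C$, Lemma \ref{real} gives an
immersion containing the CEs $\cc$, the CEs $b_1,\dots,b_m$, and the configuration
for $w$. Resolving the $b_j$ in all possible ways gives $2^m$ loops spelling $w$,
and $f$ returns to its initial value along each of them. By Lemma \ref{dense},
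$\psi_w=0$.

So the weights add up to 0 along every closed path of the Cayley graph. Hence
there is $\phi:U\to\G$ with $\delta_c\phi=\phi_{(\cc,c)}$ for all $c\in\C$, and its
degree is at most $n-k$. Now $f(i)-\phi(\Phi(i))$ is unchanged along a generic AB
equivalence, so by Proposition \ref{AB} it is constant on $I_\cc$. Adding this
constant to $\phi$ gives $\phi_\cc$.
\end{proof}

We now describe the action of $\Pi$. Carrying the marking of $i_0$ around
$\gamma\in\Pi$ gives a new marking of $i_0$. It differs from the old one by a
permutation of $S$, and by an affine automorphism of $L$ whose linear part is that
permutation. Both commute with $\pi$, so they induce an automorphism $\gamma_*$ of
$U$, and $\Phi(\gamma i)=\gamma_*\Phi(i)+\omega(\gamma)$. Thus $\Phi$ is
equivariant for the affine action
\begin{equation}\label{act}
\gamma\cdot y=\gamma_*y+\omega(\gamma).
\end{equation}
By Proposition \ref{cover}, including its injectivity part, we obtain:

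\begin{thm}\label{all}
$V_n$ is isomorphic, via $\phi\mapsto\phi\circ\Phi$, to the group of polynomials
$U\to\G$ of degree at most $n$ which are invariant under the action \eqref{act}.
\end{thm}

Let $z(\gamma)\in\pi$ be the track of the base point of $F$. It lies in the
centralizer $Z_\pi(K)$. Let $\deg\gamma$ be the degree of the map
$S^1\times F\to M$ given by $\gamma$, taken to be 0 if $M$ is not compact. These
two determine $\gamma_*$, as follows. The permutation of $S=\pi/K$ is
$gK\mapsto gz(\gamma)^{-1}K$. The affine map of $L$ commutes with $\pi$ and changes
the sum of coefficients by $\deg\gamma$, up to a universal sign. Only one map does
so, since a $\pi$-invariant element of $\Z[S]$ with sum of coefficients 0 is 0.

\begin{dfn}
$\Pi_0$ is the kernel, and $\Gamma$ the image, of the homomorphism
$(z,\deg):\Pi\to Z_\pi(K)\times\Z$.
\end{dfn}

Thus $\Pi_0$ acts on $U$ by translations. Our next task is to find them.

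\section{Closed regular homotopies}\label{loops}

For $d\in L$ and $s_1,s_2,s_3\in S$ define
$$\rho_d(s_1,s_2,s_3)=T_{d+s_1}(s_1,\bar s_2,s_3)
+Q_{d+s_1}(\bar s_1,s_1,\bar s_2,s_3)-T_{d+s_1}(s_1,s_2,\bar s_3).$$
Let $\Sigma$ be a component of a marked stable immersed surface. A
\emph{crossing} of $\Sigma$ is a point of $\Sigma$ mapped to a triple point. Put
$$r(\Sigma)=\sum_{\text{crossings of }\Sigma}\rho_d(s_1,s_2,s_3)\in U.$$
Here $d$ is the degree of a lift of the triple point and $s_1$ is the label of the
sheet containing the crossing. The other two sheets are ordered so that the three
preferred normals form a positive basis. We write $r(F)$ for this sum for $i_0$.

\begin{lemma}\label{ring}
There is a loop with value $r(\Sigma)$ which moves only $\Sigma$, is
$C^0$-close to the constant loop, and gives a frame one full turn. Also
$2r(\Sigma)=0$.
\end{lemma}

\begin{proof}
We use the rings of [N1]. To insert a \emph{ring} along a curve of $\Sigma$ is to
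replace each short arc transverse to the curve by an arc with a small symmetric
curl, lying on the non-preferred side. The curl encloses a drop, and the preferred
normal points out of the drop. If the sheet has label $s$ and degree $d$, then the
wall of the drop and its double line have degree $d+s$.

Orient each double curve in $\Sigma$ so that the preferred side of the other sheet
is on its left. The crossings cut these curves into \emph{edges}, some of which
may be circles. Choose a generic function $h:\Sigma\to\R$ which increases along
both branches at each crossing. By an isotopy away from the crossings, we place
all its critical points in one component of the complement of the double curves.

Let thin rings follow the level curves of $h$ from bottom to top. At a critical
point, the immersions just before and just after differ only on a disc, and we
join them inside a small ball, by Smale--Hirsch. This defines the loop. A generic
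point is passed by one ring, so its frame makes one full turn. The square of the
loop is local, so twice its value is 0. CEs occur in four kinds of events. Near
each event we choose coordinates in which the sheets are planes and the rings are
as described below.

(a) \emph{Critical points.} All of these have the same label and degree. Their
total contribution is that of the same loop performed on an embedding of $\Sigma$
in $\R^3$, which is 0 by Proposition \ref{now}.

(b) \emph{A ring is tangent to an edge.} At a minimum of $h$ along an edge of
degree $d$, a bend of the ring pushes through another sheet, say into its side
$c$. The leading wall of the drop, the double line and the trailing wall pass in
turn. They contribute
$$E_{d+s}(s,c)+T_{d+s}(s,\bar s,c)+H_{d+s}(s,\bar c).$$
By \eqref{eh} this is unchanged when $c$ is replaced by $\bar c$, so it depends only
on the edge. A maximum contributes its negative. By the choice of $h$, each edge
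has as many minima as maxima, so the total is 0.

(c) \emph{Two rings pass each other.} This happens at a double point whose two
preimages lie in $\Sigma$ and have the same height. We take the two rings to be
straight and perpendicular to the double curve. Reflection in a plane
perpendicular to the double curve takes this passage to its time reverse. Symbols
of types $E,H,T$ are unchanged by reflection, so these CEs cancel in pairs. There
remains one quadruple point, where the double lines of the two rings meet, with
symbol $\pm Q(s,\bar s,s',\bar s')$. By Lemma \ref{qsym} this has order at most 2
and is constant along the whole closed double curve. Since $\Sigma$ and $M$ are
oriented, the two sheets are not interchanged along this curve. So the difference
of the two heights is a function on a circle, and has an even number of zeros. The
total is 0.

(d) \emph{A ring passes a crossing.} Let the three preferred normals be $(0,0,1)$,
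$n_2=(1,1,0)$, $n_3=(-1,1,0)$, and let $h=x$. First the leading wall passes the
$z$-axis. This creates a cell inside the drop and in the wedge $x>|y|$, and gives
$T_{d+s_1}(s_1,\bar s_2,s_3)$. Next the double line of the ring passes. Its sheets
have preferred normals $m=(1,0,1)$ and $m'=(-1,0,1)$. The newborn simplex lies in
the same wedge, so its outward normals are $-m',m,-n_2,n_3$, which add up to 0. The
first three form a positive basis, and we get
$Q_{d+s_1}(\bar s_1,s_1,\bar s_2,s_3)$. Finally the trailing wall passes, and a
cell in the wedge $x<-|y|$ dies. This gives $-T_{d+s_1}(s_1,s_2,\bar s_3)$. The sum
is $\rho_d(s_1,s_2,s_3)$.
\end{proof}

Fix a label $s_0$. Let $\sigma\su M$ be an embedded oriented sphere in general
position with respect to $i_0$, and let $\wt\sigma\su\wt M$ be a lift of it. Put
$$r(\wt\sigma)=\sum_y\rho_{d(y)}(s_0,s_2,s_3).$$
Here $y$ runs over the points where double curves of $\wt i_0$ meet $\wt\sigma$,
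and $s_2,s_3$ label the two sheets at $y$. They are ordered as above, with
$\wt\sigma$ as the first sheet.

\begin{dfn}
$R\su U$ is the subgroup generated by $r(F)$ and all the $r(\wt\sigma)$.
\end{dfn}

We will show that $\omega(\Pi_0)=R$. Let $D\su F$ be a small disc containing no
double points, and let $p$ be the image of its center. Put
$$F^\circ=F-\operatorname{int}D,\qquad M^\circ=M-\{p\},\qquad A=\pi_2(M^\circ).$$
We take the base point on $\pa D$, with a lift labeled $s_0$. Let $\B$ be the
component of $i_0$ in the space of immersions which agree with $i_0$ on $D$ and
send $F^\circ$ into $M^\circ$. A marking is determined by its labels and degrees
over $p$. So all elements of $\B$ are canonically marked, and $\omega$ is a
homomorphism on $\pi_1(\B)$ which is unaffected by change of base point. It
vanishes on local loops, so we may regard it as defined on
$\pi_1Map(F^\circ,M^\circ)$, where maps are fixed on $\pa F^\circ$.

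Relative to its boundary, $F^\circ$ consists of 1-cells and one 2-cell. Restriction
to the 1-cells gives a natural exact sequence
\begin{equation}\label{seq}
\pi_3(M^\circ)\xrightarrow{\ \iota\ }\pi_1Map(F^\circ,M^\circ)
\xrightarrow{\ \theta\ }H^1(F^\circ,\pa F^\circ;A)\to0,
\end{equation}
with local coefficients. We identify the last group with $H_1(F^\circ;A)$ by
duality. Let $\eta\in\pi_3(S^2)$ be the Hopf class.

\begin{lemma}\label{hopf}
If $\sigma\su M^\circ$ then $\omega(\iota(\wt\sigma\circ\eta))=r(\wt\sigma)$, and
$2r(\wt\sigma)=0$.
\end{lemma}

\begin{proof}
Let $\sigma\times[-1,1]$ be a thin collar, positive on the preferred side, and let
$\Delta\su\sigma$ be a small disc missing $i_0(F)$. From near the base point, push
a thin finger into the non-preferred side, along a generic arc whose lift leads to
$\wt\sigma\times1$. Then spread its tip so that it sweeps out
$(\sigma-\Delta)\times[0,1]$. This is a path in $\B$. The new surface contains
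$\sigma-\Delta$ and the tube $\pa\Delta\times[0,1]$. Its sheet along $\wt\sigma$
has label $s_0$ and the given preferred side, and the degrees at the points $y$ are
unchanged.

By Smale--Hirsch, $\iota(\wt\sigma\circ\eta)$ is represented by a loop $\gamma$
which moves only a disc of $\sigma-\Delta$, within
$\sigma\times(-\frac13,\frac13)$. Compress the tube at level $\frac12$. This does
not affect the value of $\gamma$. But now $\gamma$ is a loop of immersions of a
separate marked sphere $\sigma'$ in $N=\sigma\times(-\frac23,\frac23)$, and
$r(\sigma')=r(\wt\sigma)$.

The space of degree one maps $S^2\to S^2$ has fundamental group $\Z/2$. It is
generated by the image of $\eta$, and also by a full rotation. Let $\mu$ be the loop
which reparametrizes $\sigma'$ by a full rotation. It has no CEs, and it gives the
frame at a pole one full turn. Let $\nu$ be the loop of Lemma \ref{ring} for
$\sigma'$. Then $\gamma^{-1}\mu\nu$ is trivial in $Map(\sigma',N)$ and has trivial
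frame track, so it is local. Hence $\omega(\gamma)=\omega(\nu)=r(\sigma')$, and
this has order at most 2.
\end{proof}

A closed curve $c$ in $F^\circ$ which is null-homotopic in $M$, together with a flat
section $\alpha$ of $A$ over $c$, defines a class
$c\otimes\alpha\in H_1(F^\circ;A)$.

\begin{lemma}\label{curves}
The classes $c\otimes\alpha$ generate $H_1(F^\circ;A)$.
\end{lemma}

\begin{proof}
By the five term exact sequence of the surjection $\pi_1(F^\circ)\to K$, the
quotient by these classes is $H_1(K;A)$. Let $N$ be the cover of $M^\circ$ with
fundamental group $K$. It is not compact, so $H_3(N)=0$. The spectral sequence of
the universal cover of $N$ then shows that $d^3:H_4(K;\Z)\to H_1(K;A)$ is onto.

So it is enough to show $H_4(K;\Z)=0$. Now $K$ is a direct limit of fundamental
groups of compact orientable 3-manifolds. By the prime decomposition and the Sphere
Theorem ([He]), each of these is a free product of copies of $\Z$, groups of
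aspherical 3-manifolds, and finite groups acting freely on homotopy 3-spheres. All
of these have $H_4=0$, the last by their periodic resolution of period 4.
\end{proof}

\begin{prop}\label{trans}
$\omega(\Pi_0)=R$, and $2R=0$.
\end{prop}

\begin{proof}
Any sphere may be moved slightly off $p$, and loops in $\B$ lie in $\Pi_0$. So
Lemmas \ref{ring} and \ref{hopf} give $R\su\omega(\Pi_0)$ and $2R=0$.

Let $\gamma\in\Pi_0$. Multiplying by the loop of Lemma \ref{ring} if necessary, we
may assume that its frame track is null-homotopic, and so that it fixes $D$. It
preserves the marking, so by Lemma \ref{avoid} we may assume it lies in $\B$. We
show that $\omega(\gamma)\in R$ in three steps.

\emph{Step 1: Adding handles.} By Lemma \ref{curves} write
$\theta(\gamma)=\sum c_k\otimes\alpha_k$. Take a ball $B$ around $p$ which,
throughout $\gamma$, meets the surface only in a disc $D_1\su D$. Let
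$D'\su D_1$ be a smaller concentric disc. By an isotopy of $F-D'$, move all self
crossings of the $c_k$ into $D_1-D'$. At each of them add a tiny handle to the
surface, and route one branch over the handle. Add two further tiny one-holed tori
$T_1,T_2$ in $D_1-D'$, away from all these curves and handles.

An immersion induces a spin structure on the surface, and so a quadratic form $q$
on its first homology mod 2 ([J]). By Smale--Hirsch we may immerse $T_1$ and $T_2$
so that $q=1$ on all three nonzero classes of each.

The loop $\gamma$ extends to the new surface, fixing the new parts, and its value
is unchanged. Also $S,L,U$ are unchanged. Collapsing the new handles takes the
rerouted curves to the $c_k$, and the kernel of the collapse on homology is
generated by curves on the handles. So $\theta(\gamma)$ is now a sum of classes
$c\otimes\alpha$ in which $c$ is \emph{simple}, null-homotopic in $M$, and disjoint
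from $T_1\cup T_2$. From now on $F^\circ$, $\B$ and \eqref{seq} refer to the new
surface and to $D'$. The group $R$ keeps its meaning.

\emph{Step 2: $\omega\circ\iota$ takes values in $R$.} The universal cover of
$M^\circ$ has $H_3=0$. So by Whitehead's exact sequence [W], $\pi_3(M^\circ)$ is
generated by the elements $\alpha\circ\eta$, $\alpha\in A$. These are additive in
$\alpha$ modulo Whitehead products. By the Sphere Theorem, $A$ is generated by
lifts of embedded spheres in $M-B$. There the marked surface has not been changed,
so by Lemma \ref{hopf} these spheres contribute elements of $R$.

For Whitehead products, deform the base map to be constant on $T_1$. The loops of
maps supported in $T_1$ are based maps from the torus $T_1/\pa T_1$ to
$\Omega M^\circ$. Compose $\alpha,\beta\in\pi_1(\Omega M^\circ)$ with the two
projections of the torus to $S^1$. The commutator of the resulting loops is the
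Samelson product on the top cell, that is, $\iota(\pm[\alpha,\beta])$ (see [F]).
Since $U$ is Abelian, its value is 0.

So $\omega$ induces a homomorphism $\bar\omega:H_1(F^\circ;A)\to U/R$.

\emph{Step 3: $\bar\omega(\theta(\gamma))=0$.} Let $b,c$ be simple closed curves
which cross once and are null-homotopic in $M$, and suppose $q(c)=1$. Let $\tau$ be
the Dehn twist along $c$. It preserves the homotopy class of the map
$F^\circ\to M^\circ$ relative to the boundary, since that map may be made constant
near $c$. It preserves $q$, since $q(c)=1$. By Smale--Hirsch, composition with
$\tau$ therefore maps $\B$ to itself. It changes neither the images nor the
markings along a loop, so $\bar\omega$ is $\tau$-invariant. As
$\tau_*(b\otimes\alpha)=b\otimes\alpha\pm c\otimes\alpha$, we get
$\bar\omega(c\otimes\alpha)=0$ for every $\alpha$.

This applies to non-separating simple curves $a_1\su T_1$ and $a_2\su T_2$. Now let
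$c$ be one of the simple curves from Step 1. If $q(c)=0$, let $c'$ be a band sum of
$c$ with $a_1$. If $q(c)=1$, let $c'$ be a band sum of $c$ with $a_1$ and $a_2$. We
take the bands disjoint from a curve $b\su T_1$ which crosses $a_1$ once. Then $c'$
is null-homotopic in $M$, crosses $b$ once, and has $q(c')=1$. So $\bar\omega$
vanishes on $c'$, $a_1$ and $a_2$ with all coefficients, and hence on
$c\otimes\alpha$.
\end{proof}

Theorem \ref{all} and Proposition \ref{trans} together give our main result:

\begin{thm}\label{main}
Let $F$ be a closed connected oriented surface, $M$ a connected oriented
3-manifold, $\A$ a regular homotopy class of immersions $F\to M$, and $\G$ an
Abelian group. Then \eqref{act} induces an affine action of
$\Gamma\su Z_\pi(K)\times\Z$ on $U/R$. For every $n$, the map
$\phi\mapsto\phi\circ\Phi$ is an isomorphism onto $V_n$ from the group of
$\Gamma$-invariant polynomials $U/R\to\G$ of degree at most $n$.
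\end{thm}

\begin{remark}\label{few}
By Step 2, to generate $R$ it is enough to use $r(F)$ and any family of spheres,
missing a neighborhood of $p$, whose lifts generate $\pi_2(M^\circ)$. So $R$ is
generated by $r(F)$ if $\pi_2(M)=0$. If $i_0$ is an embedding then $R=0$.
\end{remark}

\begin{remark}\label{gamma}
If $z(\gamma)=1$ then $S^1\times F\to M$ lifts to the cover with group $K$, and its
composition with $M\to B\pi$ factors through $F$ up to homotopy. So $z$ is
injective on $\Gamma$ if $M$ is not compact, or $K$ has infinite index, or $[M]$ has
infinite order in $H_3(\pi)$. If in addition $Z_\pi(K)=1$, then $V_n$ consists of
\emph{all} polynomials of degree at most $n$ on $U/R$.
\end{remark}

\section{A formula for the action}\label{formula}

In this section we compute $U$ and $\Phi$ over $\D=\Z[\frac12]$. This includes the
translation parts $\omega(\gamma)=\Phi(\gamma i_0)$. For $\R^3$, a formula in terms
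of Euler characteristics and triple points appears in [N4].

Let $X=\R[S]$, divided into unit cubes with vertex set $L$, and let $X^k$ be its
$k$-skeleton. Write $[d;s_1,\dots,s_k]$ for the oriented cube
$(t_1,\dots,t_k)\mapsto d-\sum t_js_j$, taken to be 0 if a label is repeated. Put
$$W_1=H_1(S\times X,S\times L;\D),\qquad W_4=H_4(X,X^3;\D),$$
and let $W_3$ be the free $\D$-module on the pairs consisting of a degree and an
unordered triple of labels. Since $X$ is contractible, the boundary map identifies
$W_1$ with the set of elements of $\D[S\times L]$ whose coefficients add up to 0
for each label.

The double curves cut a surface into \emph{faces}. The \emph{weight} of a face is
its Euler characteristic minus a quarter of its number of corners. Choose a
conformal structure in which the double curves cross at right angles. Let $\xi$ be
a generic section of the complex line bundle $TF^{\otimes4}$ which along the double
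curves is the fourth power of their tangent direction. By Poincar\'e--Hopf, the
algebraic number of zeros of $\xi$ in a face is four times its weight.

We define homomorphisms $\beta_k:\wt U\to W_k$. The first, $\beta_1$, is the jump at
a CE of the sum of the pairs (label, degree) of the nearby faces, each multiplied
by its weight. It lies in $W_1$ since the total weight on each sheet does not
change. The second, $\beta_3$, is the jump of the sum of the nearby triple points,
each recorded by its degree and labels. Being jumps of local quantities, these
respect the relations. Finally $\beta_4$ is 0 on types $E,H,T$, and
$$\beta_4(Q_d(a_1,\dots,a_4))=(-1)^m[d;s_1,\dots,s_4],$$
where $a_j$ is $s_j$ or $\bar s_j$ and $m$ is the number of bars. This respects
\eqref{rev} and \eqref{tq}, and takes \eqref{qq} to the boundary of a 5-cube.

\begin{prop}\label{split}
$(\beta_1,\beta_3,\beta_4):\wt U\otimes\D\to W_1\oplus W_3\oplus W_4$ is an
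isomorphism, commuting with $\pi$ and $\Pi$.
\end{prop}

\begin{proof}
Let $U'\su U''\su\wt U\otimes\D$ be spanned by the symbols of types $E,H$ and of
types $E,H,T$ respectively. Put $Y_d(s;s')=\frac12(E_d(s,s')+E_d(\bar s,s'))$. By
\eqref{rev} and \eqref{eh}, $Y_d(s;s')\pm Y_d(s';s)$ are $E_d(s,s')$ and
$E_d(\bar s,s')$, so these elements span $U'$. By \eqref{et} and \eqref{eh},
$\nabla_{s''}Y_d(s;s')$ is symmetric in $s',s''$. So $s\times[d;s']\mapsto-Y_d(s;s')$
kills the boundaries of squares, and defines a surjection $W_1\to U'$.

An $E$ move creates a disc on each sheet, and a hole in the surrounding face. This
gives $\beta_1(Y_d(s;s'))=(s,d)-(s,d-s')$. So $\beta_1$ is a left inverse of our
surjection, and $\beta_1:U'\to W_1$ is an isomorphism.

By \eqref{et}, $U''/U'$ is spanned by the symbols $T_d(s_1,s_2,s_3)$. The map
$\beta_3$ vanishes on $U'$ and takes these symbols to twice the basis elements of
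$W_3$. So it is an isomorphism $U''/U'\to W_3$.

Modulo $U''$, relations \eqref{rev} and \eqref{tq} say exactly that a $Q$ symbol
changes sign under an odd permutation, and under barring one entry. Then \eqref{qq}
says that boundaries of 5-cubes vanish. So $\beta_4$ is an isomorphism from the last
quotient to $W_4$.
\end{proof}

Thus $U\otimes\D$ is the direct sum of the coinvariants $(W_k)_\pi$. The two pairs
defining $W_1$ and $W_4$ have no homology in lower dimensions. So $(W_1)_\pi$ and
$(W_4)_\pi$ are their $\pi$-equivariant homology groups in dimensions 1 and 4.

For stable $i\in\wt\A$ let $N(i)\in(W_3)_\pi$ be the sum of its triple points.
Replace the jump of the degree across each sheet by a gradual change across a thin
collar of that sheet. This gives an equivariant map $\kappa_i:\wt M\to X^3$. Doing
the same on $\wt F$, across the double curves, the label and the degree give an
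equivariant map $\kappa'_i:\wt F\to S\times X$. Take a section $\xi_i$ as above, with
no zeros in the collars.

Let $M_0\su M$ be a compact codimension 0 submanifold such that
$\kappa_i=\kappa_{i_0}$ over its complement. Define $\Theta_4(i)\in(W_4)_\pi$ as the
image of the relative fundamental class of $[0,1]\times M_0$ under the linear
homotopy $(1-t)\kappa_{i_0}+t\kappa_i$.

Let $Z\su[0,1]\times F$ be the zero set of a generic homotopy from $\xi_{i_0}$ to
$\xi_i$, oriented so that $\pa Z$ is the zeros of $\xi_i$ minus those of
$\xi_{i_0}$. It is dual to a relative Euler class. Define $\Theta_1(i)\in(W_1)_\pi$
as the image of $\frac14[Z]$ under the linear homotopy from $\kappa'_{i_0}$ to
$\kappa'_i$. Both definitions use only the two marked immersions.

\begin{thm}\label{form}
In $U\otimes\D$ we have
$\Phi(i)=\big(\Theta_1(i),\ N(i)-N(i_0),\ \Theta_4(i)\big)$.
\end{thm}

\begin{proof}
The middle component is clear. Take a generic path from $i_0$ to $i$. Its trace
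$[0,1]\times F\to[0,1]\times M$ is a self transverse immersion, and smoothing its
degree function gives equivariant homotopies from $\kappa_{i_0}$ to $\kappa_i$ and
from $\kappa'_{i_0}$ to $\kappa'_i$. Since $X$ is convex, we may use these in place
of the linear homotopies.

The first takes values in $X^3$, except on a small box around each quadruple point
with four distinct labels. Such a box covers the cube $[d;s_1,\dots,s_4]$ once. If
the newborn simplex is $\{v_j\cdot x\leq t\}$, then the map
$(t,x)\mapsto(v_j\cdot x-t)_j$ has positive determinant by our ordering convention.
Each bar reverses one coordinate. So the box contributes $\beta_4$ of the symbol.

For the second, choose the section over $[0,1]\times F$ to be the fourth power of
the tangent direction near the double curves at each time, except in small boxes
around the preimages of the CEs. On the vertical sides of these boxes we take it
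nonzero and independent of time. Outside the boxes $Z$ misses the collars, and so is
mapped into $S\times L$. The part of $Z$ in the boxes of one lifted CE gives an
element of $W_1$. Its boundary is the change in the zeros, counted by label and
degree, which is four times $\beta_1$ of the symbol.
\end{proof}

\begin{remark}\label{odd}
Suppose $\G$ has no 2-torsion. Then a polynomial $\Z\to\G$ of period $2^m$ is
constant, since otherwise one of its differences would be a periodic non-constant
affine function. So every polynomial $U\to\G$ factors through the image of $U$ in
$U\otimes\D$. For such $\G$, Theorem \ref{form} gives the action in Theorem
\ref{main} in closed form, for all $M$ and $\A$.
\end{remark}

\begin{ques}
Is there a closed formula for $\omega(\gamma)\in U/R$, $\gamma\in\Gamma$, which
includes the 2-primary torsion?
\end{ques}

\section{Order One Invariants}\label{one}

Let $\Delta_1$ be the group of $\G$-valued functions on co-oriented immersions in
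$\A$ with one CE, which are constant under AB equivalence and satisfy the local
relations. Let $u:V_1/V_0\to\Delta_1$ assign to an invariant its jumps. By
Proposition \ref{AB} and Lemma \ref{real}, $\Delta_1$ is the group of homomorphisms
$g:U\to\G$ with $g\circ\gamma_*=g$ for all $\gamma\in\Pi$. By Theorem \ref{main},
such $g$ is in the image of $u$ if and only if it vanishes on $R$, and on
$\omega(\gamma)$ for loops $\gamma$ representing generators of $\Gamma$.

\begin{thm}\label{null}
Let $\A$ consist of null-homotopic immersions.
\begin{enumerate}
\item If $\wt M$ is not compact, then $V_n$ is the group of polynomials $U\to\G$ of
degree at most $n$ which are invariant under the linear action of $\pi$ by right
multiplication on $S=\pi$ and $L=\Z[\pi]$. In particular, $u$ is surjective for
every $\G$.
\item If $\wt M$ is compact, then $u$ is not surjective for $\G=\Z/2$.
\end{enumerate}
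\end{thm}

\begin{proof}
(1) Take $i_0$ inside a ball, with $d=0$ outside the lifts of the ball. Then
$r(F)=0$ by Lemma \ref{ring} and Proposition \ref{now}. Spheres outside the ball
generate $\pi_2(M^\circ)$, so $R=0$ by Remark \ref{few}. By Remark \ref{gamma}, $z$
is injective on $\Gamma$. Every element of $\pi$ is the track of an isotopy which
carries the ball around a loop and returns it by the identity. Such a loop has no
CEs. So $\Gamma\cong\pi$, and it acts linearly, as stated.

(2) Let $g$ be 1 on the $Q$ symbols whose four labels are equal, and 0 on all other
symbols. Then $g\in\Delta_1$, and it counts mod 2 the quadruple points of one lift
$F\to\wt M$. By the Poincar\'e Conjecture, proved by Perelman, $\wt M=S^3$. So it
is enough to find a loop with an odd number of quadruple points in any given
regular homotopy class of immersions $F\to S^3$ (compare the examples in [N1]).

A generic eversion of $S^2$ in $\R^3$ has an odd number of quadruple points [MB],
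and in $S^3$ it can be closed up by an isotopy. Attach to the sphere, by connected
sum, a tiny immersed copy of $F$ in the required class, and carry it along. Each
time it crosses a sheet, we gain one quadruple point for each of its triple points.
The number of these is even [B].
\end{proof}

\begin{thm}\label{hyp}
Let $M$ be complete hyperbolic, and let $\A$ be any regular homotopy class. For
suitable $i_0$, $V_n$ is the group of polynomials of degree at most $n$ on
$U/\langle r(F)\rangle$ which are invariant under the linear action of $Z_\pi(K)$.
The image of $u$ is $\{g\in\Delta_1:g(r(F))=0\}$. In particular, $u$ is surjective
if $\G$ has no 2-torsion.
\end{thm}

\begin{proof}
Since $M$ is aspherical, $R=\langle r(F)\rangle$ and
$\Gamma\cong\pi_1Map(F,M)\cong Z_\pi(K)$. The case $K=1$ is Theorem \ref{null}. If
$K$ and $Z_\pi(K)$ are both nontrivial, then $Z_\pi(K)$ is a maximal Abelian
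subgroup of $\pi$ containing $K$. It is the fundamental group of an embedded solid
torus, or of an embedded thickened cusp torus, and we take $i_0$ inside it. Each
element of $Z_\pi(K)$ is then the track of a loop of rotations of this submanifold,
and such a loop has no CEs.
\end{proof}

The condition $g(r(F))=0$ cannot be dropped. Let $g\in\Delta_1$ count all quadruple
points mod 2. Then $g(r(F))$ is the number mod 2 of triple points of $i_0$. So in any
$M$, the map $u$ fails to be surjective for $\G=\Z/2$ whenever this number is odd.
Such classes exist in every closed $M$ with $b_1(M)>0$. Indeed, take a connected
embedded oriented surface and a loop meeting it once, and join the surface by a
tube to a thin torus with figure eight cross section running along the loop. The
result has exactly one triple point.

We end with two remarks on $M=S^3$. Here $S=\{s\}$, $L=\Z$, and $\Gamma=\Z$ acts by
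shifting degrees. For a generator $\gamma$ we may take $Z$ in Theorem \ref{form} to
be vertical, and each of its arcs is mapped onto one edge of $X=\R$. Since
$\beta_1(E_d(s,s))$ is twice an edge, we get
$g(\omega(\gamma))=\pm\frac12\chi(F)\,g(E_d(s,s))$ for integer valued
$g\in\Delta_1$. So for $\G=\Z$ the group $\Delta_1$ has rank 2, whereas $V_1/V_0$
has rank 2 if $F$ is a torus and rank 1 otherwise.

Secondly, in $\R^3$ all finite order invariants are functions of order one
invariants [N3]. Proposition \ref{cover} extends this to $\wt\A$ for every $M$, but
on $\A$ itself it fails in $S^3$. The sum of the squares of the coefficients of
$N(i)$ is an invariant on $\A$, of order at most 2. Let $c$ be a $T$ symbol and
$c'=\gamma_*c$, and take $i\in I_{(c,c,c',c')}$. Every order one invariant on $\A$
has the same value on $i_{\{1,2\}}$, $i_{\{2,3\}}$ and $i_{\{3,4\}}$. The values of
$N$ on these are three distinct collinear points, so by strict convexity the sums
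of squares are not all equal.

\begin{thebibliography}{MB}

\bibitem[B]{B} T. Banchoff, \emph{Triple points and surgery of immersed surfaces},
Proc. Amer. Math. Soc. 46 (1974).

\bibitem[F]{F} R. H. Fox, \emph{Homotopy groups and torus homotopy groups},
Ann. of Math. 49 (1948).

\bibitem[G]{G} V. Goryunov, \emph{Local invariants of mappings of surfaces into
three-space}, The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997.

\bibitem[He]{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, 1976.

\bibitem[H]{H} M. W. Hirsch, \emph{Immersions of manifolds},
Trans. Amer. Math. Soc. 93 (1959).

\bibitem[HK]{HK} C. A. Hobbs and N. P. Kirk, \emph{On the classification and
bifurcation of multigerms of maps from surfaces to 3-space}, Math. Scand. 89 (2001).

\bibitem[J]{J} D. Johnson, \emph{Spin structures and quadratic forms on surfaces},
J. London Math. Soc. 22 (1980).

\bibitem[MB]{MB} N. Max and T. Banchoff, \emph{Every sphere eversion has a quadruple
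point}, Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

\bibitem[N1]{N1} T. Nowik, \emph{Quadruple points of regular homotopies of surfaces
in 3-manifolds}, Topology 39 (2000).

\bibitem[N2]{N2} T. Nowik, \emph{Order one invariants of immersions},
arXiv:math/0103157; published as \emph{Order one invariants of immersions of
surfaces into 3-space}, Math. Ann. 328 (2004).

\bibitem[N3]{N3} T. Nowik, \emph{Higher-order invariants of immersions of surfaces
into 3-space}, Pacific J. Math. 223 (2006).

\bibitem[N4]{N4} T. Nowik, \emph{Formulae for order one invariants of immersions of
surfaces}, Adv. Math. 206 (2006).

\bibitem[N5]{N5} T. Nowik, \emph{Immersions of non-orientable surfaces},
Topology Appl. 154 (2007).

\bibitem[N6]{N6} T. Nowik, \emph{Immersions of surfaces into aspherical
3-manifolds}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[S]{S} S. Smale, \emph{A classification of immersions of the two-sphere},
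Trans. Amer. Math. Soc. 90 (1959).

\bibitem[T]{T} V. Tchernov, \emph{Arnold-type invariants of curves on surfaces},
arXiv:math/9906125.

\bibitem[W]{W} J. H. C. Whitehead, \emph{A certain exact sequence},
Ann. of Math. 52 (1950).

\end{thebibliography}

\end{document}
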